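\documentclass[leqno]{amsart}
\usepackage{amssymb,mathtools,bm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\n}{\bm{n}}
\newcommand{\LP}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\pair}{\langle}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Global existence for an extended Navier-Stokes system]
{Global existence for an extended Navier-Stokes system without Stokes regularity}
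\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ignatova, Iyer, Kelliher, Pego \& Zarnescu (Commun.\ Math.\ Sci.\ 13 (2015) 249--267) on global weak solutions of an extended Navier-Stokes system with no-slip boundary condition.
Their proof treats $C^2$ domains through the $H^2$ theory of the Stokes problem, and Lipschitz domains through a second argument that assumes the initial divergence is in $H^2$.
We replace both arguments by one convolution formula, estimated with Plancherel's theorem.
The resulting proof has no cases, and applies in every bounded Lipschitz domain with initial divergence only in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

A numerical method that computes the pressure of a viscous fluid from a Poisson equation does not force the velocity to be divergence free.
One is thus led to equations that govern arbitrary velocity fields and agree with the Navier-Stokes equations on incompressible ones.
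For the scheme of Johnston and Liu~\cite{JL} these equations are
\begin{equation}\label{eqnENS}
\left\{
\begin{aligned}
  \partial_t u+\LP(u\cdot\nabla u-f)&=\nu(\LP\Delta u+\nabla\dv u) &&\text{in }\Omega,\\
  u&=0 &&\text{on }\partial\Omega,\\
  u|_{t=0}&=u_0 &&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
with viscosity $\nu>0$, force $f$ and Leray projection $\LP$.
Formally, $g=\dv u$ decouples from the rest of the flow and solves
\begin{equation}\label{eqnHeat}
  \partial_t g=\nu\Delta g\ \text{ in }\Omega,\qquad
  \n\cdot\nabla g=0\ \text{ on }\partial\Omega,\qquad
  g|_{t=0}=\dv u_0,
\end{equation}
where $\n$ is the outer normal.

Strong solutions of~\eqref{eqnENS} in regular domains were studied in~\cite{GS,LLP,IPZ}.
Global weak solutions were constructed by Ignatova, Iyer, Kelliher, Pego and Zarnescu~\cite[Theorem 3.2]{IIKPZ} under either of two hypotheses: $\Omega$ is $C^2$ and $\dv u_0\in L^2$, or $\Omega$ is Lipschitz and $\dv u_0\in H^2$.
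They solve~\eqref{eqnHeat}, lift $g$ to a field $z\in H^1_0$ with $\dv z=g$, and find $v=u-z$ from a perturbed Navier-Stokes equation.
We keep this splitting.
(Flows with prescribed divergence in smooth domains had been treated earlier in~\cite{Raymond,FKS}.)

The obstacle is that $\partial_t z$ acts as a force on $v$, while $L^2$ data for~\eqref{eqnHeat} make $\partial_t g$ square integrable in time only with values in $\tilde H^{-1}$, the dual of $H^1(\Omega)$.
One therefore wants a lifting that is bounded both from $L^2$ to $H^1_0$ and from $\tilde H^{-1}$ to $L^2$.
In~\cite{IIKPZ}, $z$ is taken $H^1_0$-orthogonal to the divergence-free fields, so that it solves a Stokes problem.
The second bound is then deduced by duality from $H^2$ regularity up to the boundary for the Stokes system.
That theory is not available in Lipschitz domains, which is the reason for the second hypothesis and its separate proof.

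Our observation is that orthogonality costs much more than it saves.
Giving it up only adds the harmless force $\nu\Delta z\in L^\infty(0,T;H^{-1})$, and allows us to build $z$ from the fundamental theorem of calculus,
\begin{equation}\label{eqnFTC}
  g(x)-g(x-y)=\nabla_x\cdot\int_0^1 y\,g(x-sy)\,ds .
\end{equation}
Averaged over vectors $y$ that point into the domain, this writes $g$ as the divergence of a convolution plus a mollification of $g$.
Both bounds for the convolution can be read off from its symbol.
The mollified part has no regularity to lose, so \emph{any} bounded right inverse of the divergence will lift it, and the same formula shows that such an inverse exists.

This removes from the proof the regularity theory of the Stokes system, the dual Stokes problem, the higher time regularity for~\eqref{eqnHeat}, and the division into cases.
Three further results on which~\cite{IIKPZ} relies come out in a few lines: the solvability of $\dv z=g$ in $H^1_0$, de Rham's lemma, and the description of the $L^2$ closure of the divergence-free fields.
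Beyond textbook functional analysis and ODE theory, we use only the theorems of Plancherel and Rellich, the inequalities of Poincar\'e and Ladyzhenskaya, and the interior smoothness of solutions of the heat equation.
The conclusion is also stronger than that of~\cite{IIKPZ}, since it allows $\dv u_0\in L^2$ in any Lipschitz domain, polygons included.

Liftings with both bounds are not new.
Bogovski\u{\i}'s operator~\cite{Bog} is one, by the negative order estimates of~\cite{GHH,CM}, and it is used to control time derivatives in the theory of compressible flow (see~\cite[Theorem 11.17]{FN}).
Its kernel is not of convolution type, and those estimates are proved with singular integrals or pseudodifferential operators; Dur\'an~\cite{Duran} obtained the $L^2\to H^1_0$ bound with the Fourier transform.
We use none of these results, but we borrow two ideas.
Our kernel is a truncation of the one used by Costabel, McIntosh and Taggart~\cite{CMT} above a Lipschitz graph (see also~\cite{IMOT} for such conic kernels).
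Patching local inverses up to a compact error follows Costabel and McIntosh~\cite{CM}.
What we add is the remark that together they give the two bounds in about a page, and that these bounds settle the existence problem for~\eqref{eqnENS}.
The Galerkin argument is the classical one (see~\cite[Chapter III]{Temam}), and we write it out in full.
We do not revisit the results of~\cite{IIKPZ} on uniqueness, higher regularity or the Shirokoff-Rosales system.

\subsection*{Plan of this paper.}
Section~\ref{sxnLifting} constructs the lifting.
Section~\ref{sxnWeak} defines weak solutions, then states and proves the existence theorem.
The appendix solves~\eqref{eqnHeat} by an eigenfunction expansion.

\section{A convolution formula and divergence lifting}\label{sxnLifting}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain: it is open and connected, and near each boundary point it is, after a rotation, the region above the graph of a Lipschitz function.
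Function spaces are over $\Omega$ unless otherwise indicated, $(\cdot,\cdot)$ is the $L^2$ inner product, and $L^2_0$ consists of the $L^2$ functions of mean zero.
We set
\[
  V=\{v\in H^1_0\colon \dv v=0\},\qquad H=\text{the closure of $V$ in $L^2$},
\]
and give $V$ the norm $\norm{\nabla v}_{L^2}$.
As usual $H^{-1}$ is the dual of $H^1_0$, while for $g\in L^2$
\[
  \norm{g}_{\tilde H^{-1}}=\sup\{(g,q)\colon \norm{q}_{H^1}\leq1\}.
\]

\subsection*{The convolution formula}
We first invert the divergence up to a smoothing error.

\begin{lemma}\label{lmaConvolution}
There are bounded linear operators $K\colon L^2\to H^1_0(\Omega;\R^d)$ and $R\colon L^2\to H^1_0$ such that, for all $g\in L^2$,
\begin{equation}\label{eqnKR}
  \dv Kg=g-Rg
  \qquad\text{and}\qquad
  \norm{Kg}_{L^2}+\norm{Rg}_{L^2}\leq C\norm{g}_{\tilde H^{-1}}.
\end{equation}
\end{lemma}

\begin{proof}
For each point of $\overline\Omega$ there are an open neighborhood $U$ and an open ball $D$ with
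\begin{equation}\label{eqnCone}
  x+sy\in\Omega\qquad\text{whenever } x\in U\cap\Omega,\ y\in D,\ 0\leq s\leq1.
\end{equation}
At an interior point, take $U$ small and $D$ close to the origin.
At a boundary point, where $\Omega$ is given by $x_d>\gamma(x')$ and $\gamma$ has Lipschitz constant $L$, require in addition that $D\subset\{y_d>L\abs{y'}\}$.
Cover $\overline\Omega$ by finitely many such $U_j$, with balls $D_j$.
Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum_j\chi_j=1$ on $\overline\Omega$, and $\rho_j\in C_c^\infty(D_j)$ with $\int\rho_j=1$.

For $g\in C_c^\infty(\Omega)$, extended by zero, put $g_j=\chi_jg$ and
\[
  Kg(x)=\sum_j\int_0^1\!\!\int_{\R^d} y\,g_j(x-sy)\,\rho_j(y)\,dy\,ds,
  \qquad
  Rg=\sum_j\rho_j*g_j .
\]
Both are smooth, and~\eqref{eqnCone} shows that their supports are compact subsets of $\Omega$.
Integrating~\eqref{eqnFTC} for $g_j$ against $\rho_j(y)$ and summing over $j$ gives $\dv Kg=g-Rg$.

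With $\psi_j(y)=y\rho_j(y)$, the Fourier transform of $Kg$ is $\sum_j m_j\hat g_j$, where
\[
  m_j(\xi)=\int_0^1\hat\psi_j(s\xi)\,ds,
  \qquad
  \abs{m_j(\xi)}\leq\int_0^1\frac{C\,ds}{(1+s\abs{\xi})^2}=\frac{C}{1+\abs{\xi}} .
\]
Since $\hat\rho_j$ obeys the same bound as $m_j$, Plancherel's theorem yields
\[
  \norm{Kg}_{H^k}+\norm{Rg}_{H^k}\leq C\sum_j\norm{g_j}_{H^{k-1}(\R^d)},\qquad k=0,1.
\]
For $k=1$ the right side is at most $C\norm{g}_{L^2}$.
For $k=0$ it is at most $C\norm{g}_{\tilde H^{-1}}$, because
$\int_{\R^d}g_jq=(g,\chi_jq)\leq C\norm{g}_{\tilde H^{-1}}\norm{q}_{H^1(\R^d)}$.
The lemma follows by the density of $C_c^\infty(\Omega)$ in $L^2$.
\end{proof}

\subsection*{Removing the error}
Compactness of $R$ now turns $K$ into an exact lifting.

\begin{lemma}\label{lmaLifting}
There is a bounded linear operator $B\colon L^2_0\to H^1_0(\Omega;\R^d)$ such that, for all $g\in L^2_0$,
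\begin{equation}\label{eqnB}
  \dv Bg=g
  \qquad\text{and}\qquad
  \norm{Bg}_{L^2}\leq C\norm{g}_{\tilde H^{-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\subset L^2_0$ be the image of $H^1_0$ under the divergence.
By~\eqref{eqnKR}, $R$ maps $L^2_0$ to itself and $Y\supset(I-R)L^2_0$.
By Rellich's theorem $R$ is compact on $L^2_0$, so $(I-R)L^2_0$ is closed and has finite codimension.
Hence $Y$ is closed.
If $q\in L^2_0$ is orthogonal to $Y$, then $\nabla q=0$, and $q=0$ since $\Omega$ is connected.
Thus $Y=L^2_0$, and by the open mapping theorem the divergence has a bounded linear right inverse $S\colon L^2_0\to H^1_0$.
Set $B=K+SR$.
Then $\dv Bg=(g-Rg)+Rg=g$, and
$\norm{Bg}_{L^2}\leq\norm{Kg}_{L^2}+C\norm{Rg}_{L^2}\leq C\norm{g}_{\tilde H^{-1}}$ by~\eqref{eqnKR}.
\end{proof}

The adjoint $B^*\colon H^{-1}\to L^2_0$ gives the two classical facts that we need for the pressure and the initial data.

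\begin{corollary}\label{corDeRham}
\textup{(a)} If $G\in H^{-1}$ vanishes on $V$, then $G=-\nabla B^*G$.

\textup{(b)} If $v\in L^2$ and $(v,\nabla q)=0$ for all $q\in H^1$, then $v\in H$.
\end{corollary}

\begin{proof}
For $\varphi\in H^1_0$ we have $\varphi-B\dv\varphi\in V$, so
$\pair{G,\varphi}=\pair{G,B\dv\varphi}=(B^*G,\dv\varphi)$.
This is (a).
In particular, an $L^2$ field orthogonal to $H$ equals $\nabla q$ for some $q\in L^2$, and then $q\in H^1$.
So in (b) we have $v\in H^{\perp\perp}=H$.
\end{proof}

\section{Global existence of weak solutions}\label{sxnWeak}

We use the notion of weak solution from~\cite[Definition 3.1]{IIKPZ}.
Elements of $L^2$ and $H^{-1}$ are regarded as elements of $V'$ by restriction to $V$.
For $u_0\in L^2$ with $\dv u_0\in L^2$, the condition $u_0\cdot\n=0$ has its usual meaning,
\begin{equation}\label{eqnNormal}
  (u_0,\nabla q)=-(\dv u_0,q)\qquad\text{for all }q\in H^1.
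\end{equation}

\begin{definition}\label{dfnWeak}
A \emph{weak solution} of~\eqref{eqnENS} on $[0,T]$ is a field $u$ with $u(0)=u_0$ and
\begin{gather*}
  u\in C([0,T];V')\cap L^2(0,T;H^1_0),\qquad \partial_tu\in L^1(0,T;V'),\\
  \dv u\in C([0,T];L^2)\cap L^2(0,T;H^1),
\end{gather*}
which satisfies, as distributions on $(0,T)$,
\begin{align}
  \frac{d}{dt}(u,\varphi)+(u\cdot\nabla u,\varphi)+\nu(\nabla u,\nabla\varphi)&=\pair{f,\varphi}
  &&\text{for all }\varphi\in V,\label{eqnWeakU}\\
  \frac{d}{dt}(\dv u,q)+\nu(\nabla\dv u,\nabla q)&=0
  &&\text{for all }q\in H^1.\label{eqnWeakDiv}
\end{align}
\end{definition}

\begin{remark*}
Gradients vanish in $V'$, so equality in $V'$ sees only part of the initial condition.
The solution below is weakly continuous in $L^2$, and $u(0)=u_0$ holds in $L^2$.
\end{remark*}

\begin{theorem}[Global existence of weak solutions]\label{thmExistence}
Let $d\in\{2,3\}$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let $T>0$.
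Assume
\[
  u_0\in L^2,\qquad \dv u_0\in L^2,\qquad u_0\cdot\n=0\text{ on }\partial\Omega,\qquad f\in L^2(0,T;V').
\]
Then~\eqref{eqnENS} has a weak solution $u$ on $[0,T]$, weakly continuous in $L^2$, with
\[
  \partial_tu\in L^{4/d}(0,T;V')
  \qquad\text{and}\qquad
  \dv u\in C^\infty(\Omega\times(0,T)).
\]
If also $f\in L^1(0,T;H^{-1})$, then for some distribution $p$,
\begin{equation}\label{eqnPressure}
  \partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=f
  \qquad\text{in }\mathcal D'(\Omega\times(0,T)).
\end{equation}
\end{theorem}

\begin{remark}
The exponent $4/d$ is $4/3$ for $d=3$ and $2$ for $d=2$, and $C^2$ domains are Lipschitz.
So Theorem~\ref{thmExistence} contains both cases of~\cite[Theorem 3.2]{IIKPZ}.
\end{remark}

The dimension enters only through Ladyzhenskaya's inequality \cite[\S III.3]{Temam},
\begin{equation}\label{eqnLady}
  \norm{w}_{L^4}\leq C\norm{w}_{L^2}^{1-d/4}\norm{\nabla w}_{L^2}^{d/4},\qquad w\in H^1_0 .
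\end{equation}
By density, it also justifies the integration by parts
\begin{equation}\label{eqnParts}
  (w\cdot\nabla a,b)+(w\cdot\nabla b,a)=-(\dv w,a\cdot b),\qquad w,a,b\in H^1_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmExistence}]
Constants may depend on $\Omega$, $\nu$, $T$ and the data, but not on $t$ or on the index $n$ below.

\smallskip\noindent\emph{The lifting.}
Taking $q=1$ in~\eqref{eqnNormal} shows that $g_0=\dv u_0$ lies in $L^2_0$.
Let $g$ be the solution of~\eqref{eqnHeat} from Lemma~\ref{lmaHeat}, and let $z=Bg$.
For $t>0$ we have $\partial_tz=B\partial_tg$, so~\eqref{eqnB} and~\eqref{eqnHeatWeak} give
\[
  \norm{\partial_tz}_{L^2}\leq C\norm{\partial_tg}_{\tilde H^{-1}}\leq C\norm{\nabla g}_{L^2}.
\]
Since $g\in C([0,T];L^2_0)\cap L^2(0,T;H^1)$, it follows that
\begin{equation}\label{eqnz}
  z\in C([0,T];H^1_0)\qquad\text{and}\qquad\partial_tz\in L^2(0,T;L^2).
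\end{equation}
By~\eqref{eqnNormal}, $v_0=u_0-z(0)$ is orthogonal to $\nabla q$ for all $q\in H^1$.
Thus $v_0\in H$ by Corollary~\ref{corDeRham}(b).

\smallskip\noindent\emph{The approximate solutions.}
The embedding $V\subset H$ is compact and dense.
By the spectral theorem, $H$ has an orthonormal basis $(w_k)$ that is also an orthogonal basis of $V$.
Let $V_n$ be the span of $w_1,\dots,w_n$, and $P_n$ the $L^2$-orthogonal projection onto $V_n$.
On $V$, this projection has norm one.
Write
\[
  F(w)=f+\nu\Delta w-w\cdot\nabla w .
\]
We look for $u_n=z+v_n$, with $v_n(t)\in V_n$ and $v_n(0)=P_nv_0$, such that
\begin{equation}\label{eqnGalerkin}
  (\partial_tu_n,\varphi)=\pair{F(u_n),\varphi}\qquad\text{for all }\varphi\in V_n .
\end{equation}
This is an ODE for $v_n$ whose right side is a quadratic polynomial with coefficients in $L^2(0,T)$.
It has an absolutely continuous solution, which continues as long as it remains bounded.

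Choosing $\varphi=v_n$ gives
\[
  \frac12\frac{d}{dt}\norm{v_n}_{L^2}^2+\nu\norm{\nabla v_n}_{L^2}^2
  =\pair{h,v_n}-(u_n\cdot\nabla u_n,v_n),
\]
where $h=f+\nu\Delta z-\partial_tz$ belongs to $L^2(0,T;V')$ by~\eqref{eqnz}.
Now $\dv u_n=g$ and $\norm{g}_{L^2}+\norm{z}_{H^1}\leq C$, so~\eqref{eqnParts} and H\"older's inequality give
\[
  \abs{(u_n\cdot\nabla u_n,v_n)}
  =\abs[\big]{(u_n\cdot\nabla z,v_n)-\tfrac12(g,\abs{v_n}^2)}
  \leq C\bigl(1+\norm{v_n}_{L^4}^2\bigr).
\]
As $d<4$, \eqref{eqnLady} and Young's inequality lead to
\[
  \frac{d}{dt}\norm{v_n}_{L^2}^2+\nu\norm{\nabla v_n}_{L^2}^2
  \leq C\bigl(1+\norm{h}_{V'}^2+\norm{v_n}_{L^2}^2\bigr).
\]
By Gronwall's lemma, $v_n$ exists on all of $[0,T]$ and
\begin{equation}\label{eqnEnergy}
  \sup_{0\leq t\leq T}\norm{v_n(t)}_{L^2}^2+\int_0^T\norm{\nabla v_n}_{L^2}^2\,dt\leq C .
\end{equation}

Next, \eqref{eqnParts} with $w=a=u_n$, followed by~\eqref{eqnLady} and~\eqref{eqnEnergy}, shows that
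\begin{equation}\label{eqnNonlinear}
  \norm{u_n\cdot\nabla u_n}_{H^{-1}}
  \leq C\bigl(\norm{u_n}_{L^4}^2+\norm{g}_{L^2}\norm{u_n}_{L^4}\bigr)
  \leq C\bigl(1+\norm{\nabla u_n}_{L^2}^{d/2}\bigr).
\end{equation}
Hence $F(u_n)$ is bounded in $L^{4/d}(0,T;V')$.
So is $\partial_tv_n$, because
\[
  (\partial_tv_n,\varphi)=(\partial_tv_n,P_n\varphi)=\pair{F(u_n)-\partial_tz,P_n\varphi}
  \qquad\text{for all }\varphi\in V.
\]

\smallskip\noindent\emph{The limit.}
Since $4/d>1$, the $v_n$ are equicontinuous in $V'$.
Their values lie in a ball of $H$, which embeds compactly and injectively in $V'$.
By the Arzel\`a-Ascoli theorem and~\eqref{eqnEnergy}, a subsequence converges to some $v$ in $C([0,T];V')$ and weakly in $L^2(0,T;V)$.
The limit is bounded in $H$ and continuous in $V'$, hence weakly continuous in $H$, and $v(0)=v_0$.
The inequality $\norm{w}_{L^2}^2\leq\norm{w}_{V'}\norm{\nabla w}_{L^2}$ for $w\in V$ gives $v_n\to v$ in $L^2(0,T;L^2)$.
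By~\eqref{eqnLady} and~\eqref{eqnEnergy}, the convergence then holds in $L^2(0,T;L^4)$.

Put $u=z+v$.
Then $u\in L^2(0,T;H^1_0)$ is bounded and weakly continuous in $L^2$, with $u(0)=u_0$ and $\dv u=g$.
Lemma~\ref{lmaHeat} therefore gives~\eqref{eqnWeakDiv} and all the regularity claimed for $\dv u$.
Also, \eqref{eqnNonlinear} holds with $u$ in place of $u_n$, so
\begin{equation}\label{eqnFu}
  F(u)-f\in L^{4/d}(0,T;H^{-1}).
\end{equation}

Fix $\varphi\in V_m$ and integrate~\eqref{eqnGalerkin} over $(0,t)$ for $n\geq m$.
In $L^2(\Omega\times(0,T))$ we have $u_n\otimes\varphi\to u\otimes\varphi$ strongly and $\nabla u_n\rightharpoonup\nabla u$ weakly.
So every term passes to the limit, and
\begin{equation}\label{eqnIntegrated}
  (u(t)-u_0,\varphi)=\int_0^t\pair{F(u),\varphi}\,ds,\qquad 0\leq t\leq T.
\end{equation}
By~\eqref{eqnFu} and density, this holds for all $\varphi\in V$.
Thus $u\in C([0,T];V')$ and $\partial_tu=F(u)\in L^{4/d}(0,T;V')$, which gives~\eqref{eqnWeakU}.

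\smallskip\noindent\emph{The pressure.}
If $f\in L^1(0,T;H^{-1})$, then by~\eqref{eqnFu}
\[
  G(t)=u(t)-u_0-\int_0^tF(u)\,ds
\]
belongs to $L^\infty(0,T;H^{-1})$.
By~\eqref{eqnIntegrated}, each $G(t)$ vanishes on $V$.
Corollary~\ref{corDeRham}(a) gives $G=-\nabla B^*G$, with $B^*G\in L^\infty(0,T;L^2)$.
Differentiating in time yields~\eqref{eqnPressure} with $p=\partial_tB^*G$.
\end{proof}

\appendix
\section{The heat equation with Neumann boundary conditions}

Only the basic $L^2$ theory of~\eqref{eqnHeat} was used above. We recall its proof.

\begin{lemma}\label{lmaHeat}
For each $g_0\in L^2_0$ there is a function
\[
  g\in C([0,T];L^2_0)\cap L^2(0,T;H^1)\cap C^1((0,T];H^1),
\]
smooth in $\Omega\times(0,T)$, such that $g(0)=g_0$ and
\begin{equation}\label{eqnHeatWeak}
  (\partial_tg,q)=-\nu(\nabla g,\nabla q)\qquad\text{for all }q\in H^1,\ 0<t\leq T.
\end{equation}
\end{lemma}

\begin{proof}
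The embedding $H^1\subset L^2$ is compact.
So $L^2_0$ has an orthonormal basis of functions $e_k\in H^1$ with $(\nabla e_k,\nabla q)=\mu_k(e_k,q)$ for all $q\in H^1$, where $\mu_k>0$.
Put $c_k=(g_0,e_k)$ and $g(t)=\sum_kc_ke^{-\nu\mu_kt}e_k$.
The series converges in $L^2$ uniformly for $t\geq0$.
Together with its time derivative, it converges in $H^1$ locally uniformly for $t>0$.
Each term satisfies~\eqref{eqnHeatWeak}, and
\[
  \int_0^T\norm{\nabla g}_{L^2}^2\,dt
  =\sum_kc_k^2\int_0^T\mu_ke^{-2\nu\mu_kt}\,dt
  \leq\frac{1}{2\nu}\norm{g_0}_{L^2}^2 .
\]
Finally, every distributional solution of the heat equation in an open set is smooth there (see~\cite[\S4.4]{Hormander}).
\end{proof}

\end{document}
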